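\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[L\'epingle's inequality for nonlinear semigroups]{L\'epingle's Inequality for Nonlinear Markov Semigroups: The sharp range of exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which variation and jump inequalities hold for the gradient flows of nonlinear Dirichlet forms that are even, or even up to a constant factor. For $1<p<\infty$, the $r$-variation of all such flows is bounded in $L^p$ if and only if $r>2$ and $r\ge p$. The corresponding jump inequality holds if and only if $r\ge\max\{2,p\}$. The condition $r\ge p$ has no counterpart for martingales or for linear semigroups: we exhibit a bounded trajectory, on a finite measure space, whose number of unit jumps lies in no $L^s$ with $s>1$. Since dilations, spectral calculus and linear interpolation are unavailable, our estimates are obtained by testing the equation against two hysteresis processes driven by the solution. They also yield weak-type bounds on $L\log L$.

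The results apply, with constants independent of the dimension and of the underlying space, to the $q$-Laplace and total variation flows, to their nonlocal versions, and to the heat flow of a metric measure space.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this article we study the pointwise oscillation in time of nonlinear Markov semigroups of gradient type. We show that the classical variation and jump inequalities remain true in $L^p$ for $1<p\le2$, and that for $p>2$ they remain true only in a smaller range, which we identify (Theorem \ref{main.thm}). The positive results come from distributional estimates (Theorem \ref{dist.thm}), and the negative ones from explicit flows on graphs (Theorem \ref{ex.thm}).

Let $(X,\mu)$ be a $\sigma$-finite measure space, and let $\E:L^2(X)\to[0,\infty]$ be convex and lower semicontinuous, with dense domain and with $\E(0)=0$. All functions are real-valued. For $f\in L^2(X)$, we denote by $u(t)=S_tf$ the solution of
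\begin{equation}\label{flow.eq}
\partial_tu+\partial\E(u)\ni0,\qquad u(0)=f.
\end{equation}
Following \cite{CG}, we call $\E$ a \emph{nonlinear Dirichlet form} if each $S_t$ preserves order and
\begin{equation}\label{linf.eq}
\|S_tf-S_tg\|_\infty\le\|f-g\|_\infty,\qquad f,g\in L^2(X).
\end{equation}
Given $K\ge1$, we say that $\E$ is \emph{$K$-reversible} if
\begin{equation}\label{rev.eq}
\E(-v)\le K\,\E(v),\qquad v\in L^2(X).
\end{equation}
The case $K=1$ is that of even forms. The quadratic examples are the classical symmetric Dirichlet forms. We impose no homogeneity, growth or locality condition on $\E$.

For a real function $g$ on a subset of $[0,\infty)$ and $1\le r<\infty$, the \emph{$r$-variation} of $g$ is
\[
V_r(g):=\sup_{t_0<\dots<t_n}\Big(\sum_{k=1}^n|g(t_k)-g(t_{k-1})|^r\Big)^{1/r}.
\]
For $\lambda>0$, the \emph{jump counting function} $N_\lambda(g)$ is the supremum of all $n$ for which there are $s_1<s_1'\le s_2<\dots\le s_n<s_n'$ with $|g(s_k')-g(s_k)|>\lambda$ for every $k$. Note that $\lambda N_\lambda(g)^{1/r}\le V_r(g)$. Applied to $t\mapsto u(x,t)$, these definitions produce functions $V_r(u)$ and $N_\lambda(u)$ on $X$. We are concerned with the variation inequality
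\begin{equation}\label{V.eq}
\|V_r(u)\|_p\le C\|f\|_p,
\end{equation}
and the jump inequality
\begin{equation}\label{J.eq}
\sup_{\lambda>0}\big\|\lambda N_\lambda(u)^{1/r}\big\|_p\le C\|f\|_p.
\end{equation}
For martingales and for linear symmetric diffusion semigroups, \eqref{V.eq} holds for $r>2$ and \eqref{J.eq} holds for $r\ge2$, whatever the value of $p\in(1,\infty)$. Our main result gives the nonlinear counterpart of these facts.

\begin{theorem}\label{main.thm}
Let $1<p<\infty$, $1\le r<\infty$ and $K\ge1$. Call an inequality universally valid if it holds, with $C=C(p,r,K)$, for every $(X,\mu)$, every $K$-reversible nonlinear Dirichlet form, and every $f\in L^2(X)\cap L^p(X)$.
\begin{enumerate}[(i)]
\item The variation inequality \eqref{V.eq} is universally valid if and only if $r>2$ and $r\ge p$.
\item The jump inequality \eqref{J.eq} is universally valid if and only if $r\ge\max\{2,p\}$.
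\end{enumerate}
\end{theorem}

Away from $p=r$, the bounds follow by integrating distributional inequalities. For $r\ge2$, set
\[
\Theta_r(s):=s^r\quad\text{if }0\le s\le1,\qquad\Theta_r(s):=s(1+\log s)\quad\text{if }s>1.
\]

\begin{theorem}\label{dist.thm}
Let $\E$ be a $K$-reversible nonlinear Dirichlet form and let $f\in L^2(X)$. For all $c,\lambda>0$ and $r>2$, we have
\begin{enumerate}[(i)]
\item $\displaystyle\mu\big\{\lambda N_\lambda(u)^{1/2}>c\big\}\le CK\int_X\Theta_2(|f|/c)\,d\mu$,
\item $\displaystyle\mu\big\{V_r(u)>c\big\}\le C_rK\int_X\Theta_r(|f|/c)\,d\mu$.
\end{enumerate}
Here $C$ is absolute and $C_r$ depends only on $r$.
\end{theorem}

The next result accounts for the restriction $r\ge p$, and shows that \eqref{rev.eq} cannot be dropped.

\begin{theorem}\label{ex.thm}
\leavevmode
\begin{enumerate}[(i)]
\item There are an even nonlinear Dirichlet form on a finite measure space and a bounded function $f$ such that $N_1(u)\notin L^s(X)$ for every $s>1$.
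\item For every $m\ge1$ there are a nonlinear Dirichlet form on a finite set, with counting measure, and a nonempty subset $A$ such that the flow from $f=\one_A$ satisfies $\#\{N_{1/4}(u)\ge1\}\ge\frac m4\,\#A$. Consequently, without \eqref{rev.eq}, neither \eqref{V.eq} nor \eqref{J.eq} holds with a uniform constant for any finite $p$ and $r$.
\end{enumerate}
\end{theorem}

Let us describe the proof of the positive results. In the linear theory one dilates the semigroup to a martingale, or compares it with its ergodic averages, and then interpolates. Here $f\mapsto V_r(u)$ is not sublinear, so we cannot estimate the two pieces of a Calder\'on--Zygmund decomposition separately. Instead we count the jumps of the \emph{solution} truncated at height $c$, and bound them by the energy dissipated below that height. The difficulty is that the truncated solution does not satisfy \eqref{flow.eq}. We get around it with two auxiliary processes. Both are built from $u$ by operations under which $\E$ behaves well (Proposition \ref{BP.prop}).

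The first process runs forward in time and pursues $u$ at a limited speed. It yields a vertical square function estimate localized to the set $\{|u|\le c\}$ (Proposition \ref{sq.prop}), which controls the jumps inside each dyadic time interval. The second runs backward along a lacunary sequence of times, and moves only when this is needed to stay close to the truncated solution. Its total variation controls the remaining jumps (Proposition \ref{long.prop}). Reversibility is used only once, in this second step.

\begin{remark}
Each $S_t$ is a contraction for the $L^p$ distance \cite{BC}, and so it extends to $L^p(X)$. By Fatou's lemma, our bounds pass to all $f\in L^p(X)$, with suprema taken over rational times. As usual, \eqref{V.eq} contains a maximal inequality, since $\sup_t|u(x,t)|\le|f(x)|+V_r(u)(x)$, and it implies almost everywhere convergence as $t\to0$ and as $t\to\infty$.
\end{remark}

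Among the flows covered by our results are the parabolic $q$-Laplace equation, $1<q<\infty$, with bounded measurable elliptic coefficients, the total variation flow, their fractional and graph versions, and the gradient flow of the Cheeger energy; see \cite{CG,BH,AGS}. Allowing $K>1$ also admits Finsler energies with finite reversibility constant. Theorem \ref{main.thm} is sharp for the class as a whole. We do not determine which individual forms enjoy the larger linear range, nor whether the logarithm in Theorem \ref{dist.thm} can be improved.

We turn to earlier work. For martingales, \eqref{V.eq} is due to L\'epingle \cite{Le}, and \eqref{J.eq} with $r=2$ to Pisier and Xu \cite{PX} and Bourgain \cite{Bo}. For linear symmetric diffusion semigroups, the maximal inequality is Stein's theorem \cite{St}. The variation inequality was proved by Jones and Reinhold \cite{JR} and, more generally, by Le Merdy and Xu \cite{LX}. The endpoint jump inequality was obtained by Mirek, Stein and Zorin-Kranich \cite{MSZ}. From this literature we take the separation into long and short jumps (see \cite{JSW}) and the passage from jumps to variation.

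The nonlinear literature is much smaller. Krengel \cite{Kr} showed that the pointwise ergodic theorem can fail for an order preserving map that is nonexpansive in every $L^p$, so some further structure is needed. For gradient flows of even convex functionals, Bruck \cite{Bru} proved norm convergence as $t\to\infty$, and our use of \eqref{rev.eq} is related to his argument. The closest pointwise result is that of Bortz, Egert and Saari \cite{BES}. Extending work of Carneiro and Svaiter \cite{CS}, they showed that for $q>2$ the vertical maximal function of the $q$-Laplace flow has no more $q$-energy than the initial datum. We likewise estimate the energy of functions built pointwise from a trajectory. We know of no variation or jump inequality in the literature for general nonlinear Dirichlet forms. Our first process is a Lipschitz truncation in time, in the spirit of \cite{AF}. The second is the play operator of hysteresis theory \cite{KP}, whose relation to truncated variation is studied in \cite{LG}.

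Section \ref{prelim.sec} fixes notation and collects the facts about \eqref{flow.eq} that we use. Section \ref{sq.sec} contains the square function estimate, and Section \ref{long.sec} the estimate along lacunary times. In Section \ref{lp.sec} we combine the two, and prove Theorem \ref{dist.thm} and the sufficiency in Theorem \ref{main.thm}. Section \ref{sharp.sec} contains Theorem \ref{ex.thm} and the necessity.

\section{Notation and Preliminaries}\label{prelim.sec}

Until the end of Section \ref{lp.sec}, $\E$ is a nonlinear Dirichlet form, $f\in L^2(X)$ and $u(t)=S_tf$.

\begin{itemize}
\item We write $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(X)$, and $D(\E):=\{v:\E(v)<\infty\}$. Integrals over subsets of $X$ are taken with respect to $\mu$.
\item The notation $A\lesssim B$ means $A\le CB$ with $C$ absolute. Subscripts indicate further dependence.
\item A function $q:\R\to\R$ is \emph{admissible} if it is nondecreasing and $1$-Lipschitz, with $q(0)=0$.
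\item For $c>0$ we set $T_c(y):=\max\{-c,\min\{y,c\}\}$ and $H_c(y):=\int_0^yT_c(s)\,ds$. Thus
\[
\tfrac12T_c(y)^2\le H_c(y)\le\min\{\tfrac12y^2,c|y|\}.
\]
The functions $T_c$, $\mathrm{id}-T_c$, and $T_{c'}-T_c$ for $c'>c$, are admissible.
\item We set $D(c):=\int_X\min\{f^2,c|f|\}$, so that $\int_XH_{mc}(f)\le mD(c)$ for $m\ge1$.
\end{itemize}

We rely on two known results.

\begin{proposition}[{\cite[Theorems 3.1 and 3.2]{Br}}]\label{Br.prop}
Each $S_t$ is a contraction of $L^2(X)$. The map $u:[0,\infty)\to L^2(X)$ is continuous, and it is Lipschitz on $[s,\infty)$ for each $s>0$. At every $t>0$ it has a right derivative $-a(t)$. The function $a$ is right continuous, and $a(t)\in\partial\E(u(t))$; that is, $u(t)\in D(\E)$ and
\[
\E(u(t))-\E(u(t)-h)\le\langle a(t),h\rangle,\qquad h\in L^2(X).
\]
\end{proposition}

\begin{proposition}[{\cite[Th\'eor\`eme 2.1]{BP}, \cite[Theorem 3.6]{CG}; see \cite[Theorem 1]{Pu}}]\label{BP.prop}
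A functional $\E$ as in the introduction is a nonlinear Dirichlet form if and only if
\begin{equation}\label{BP.eq}
\E\big(v+q(w-v)\big)+\E\big(w-q(w-v)\big)\le\E(v)+\E(w)
\end{equation}
for all $v,w\in L^2(X)$ and all admissible $q$.
\end{proposition}

By Proposition \ref{Br.prop}, $u$ has a jointly measurable version such that, for almost every $x$, the function $u(x,\cdot)$ is locally absolutely continuous on $(0,\infty)$, with $\partial_tu=-a$. We always use this version, with $u(x,0)=f(x)$, and we set $u^*(x):=\sup_{t\ge0}|u(x,t)|$. There is a sequence $t_n\to0$ along which $u(x,t_n)\to f(x)$ for almost every $x$. Hence $u^*$, $V_r(u)$ and $N_\lambda(u)$ may be computed over positive rational times, and they are measurable. The same holds for $T_cu$.

The \emph{dissipation below height $c$} is the right continuous function
\[
\delta_c(t):=\langle a(t),T_cu(t)\rangle,\qquad t>0.
\]

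\begin{lemma}\label{basic.lem}
Let $c>0$, $0<s<t$ and $v\in D(\E)$.
\begin{enumerate}[(i)]
\item If $q$ is admissible, then $\E\big(v+q(u(t)-v)\big)\le\E(v)+\langle a(t),q(u(t)-v)\rangle$.
\item We have $0\le\E(T_cu(t))\le\delta_c(t)$, and $\delta_c(t)$ is nondecreasing in $c$.
\item We have $\int_XH_c(u(t))+\int_0^t\delta_c(\tau)\,d\tau=\int_XH_c(f)$.
\item We have $\int_XH_c(u(t)-v)-\int_XH_c(u(s)-v)\le(t-s)\,\E(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), take $w=u(t)$ in \eqref{BP.eq} and apply the subgradient inequality with $h=q(u(t)-v)$. Taking $v=0$, and then $q=T_c$ or $q=T_{c'}-T_c$, gives (ii). Next, $H_c'=T_c$ is Lipschitz, so for almost every $t$,
\[
\frac d{dt}\int_XH_c(u(t)-v)=-\langle a(t),T_c(u(t)-v)\rangle.
\]
With $v=0$ this gives (iii), by the continuity of $u$ at $t=0$. In general the right side is at most $\E(v)$, by (i) and because $\E\ge0$. This gives (iv).
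\end{proof}

\section{A Truncated Square Function Estimate}\label{sq.sec}

The classical bound $\int_0^\infty t\|\partial_tu\|_2^2\,dt\lesssim\|f\|_2^2$ (see \cite{Br}) comes from testing \eqref{flow.eq} with $\partial_tu$. In this section we prove a version in which $\|f\|_2^2$ is replaced by $D(c)$. To this end we test with the velocity of a function that pursues $u$ at speed at most $M$. Reversibility plays no role here.

\begin{lemma}[The pursuit process]\label{pursuit.lem}
Let $s,M,b>0$ and $I:=[s,2s]$. There is a measurable function $w$ on $X\times I$, with $\partial_tw\in L^2(X\times I)$, which has the following properties.
\begin{enumerate}[(i)]
\item For almost every $x$, the function $w(x,\cdot)$ is $M$-Lipschitz, $w(x,s)=T_bu(x,s)$, and $\partial_tw=M\sgn(u-w)$ wherever $u\ne w$.
\item We have $\int_I\int_X\partial_tu\,\partial_tw\,d\mu\,dt\le\delta_b(s)$.
\end{enumerate}
\end{lemma}

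\begin{proof}
For $n\ge1$, let $\tau:=s/n$, $h:=M\tau$, $s_k:=s+k\tau$ and $u_k:=u(s_k)$. Define
\[
w_0:=T_bu_0,\qquad w_k:=w_{k-1}+T_h(u_k-w_{k-1}),\quad1\le k\le n.
\]
Write $\Delta w_k:=w_k-w_{k-1}$ and $\Delta u_k:=u_k-u_{k-1}$. By Lemma \ref{basic.lem} (i) and induction, $w_k\in D(\E)$ and $\E(w_k)\le\E(w_{k-1})+\langle a(s_k),\Delta w_k\rangle$. Summing in $k$ and using Lemma \ref{basic.lem} (ii), we obtain
\begin{equation}\label{disc.eq}
-\sum_{k=1}^n\langle a(s_k),\Delta w_k\rangle\le\E(w_0)\le\delta_b(s).
\end{equation}

Let $w^n$ be the piecewise affine function of $t$ with $w^n(s_k)=w_k$. We first check that $\partial_tw^n$ is bounded in $L^2(X\times I)$. With $g_k:=u_k-w_k$, we have $g_k\Delta w_k=h|g_k|$ and $|\Delta w_k|\le h$. Since $\Delta u_k=\Delta w_k+g_k-g_{k-1}$, it follows that
\[
\Delta u_k\,\Delta w_k\ge(\Delta w_k)^2+h\big(|g_k|-|g_{k-1}|\big).
\]
We sum in $k$ and use Young's inequality to get $\sum_k(\Delta w_k)^2\le\sum_k(\Delta u_k)^2+2h|g_0|$. Therefore
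\[
\|\partial_tw^n\|_{L^2(X\times I)}^2\le\int_I\|a(t)\|_2^2\,dt+2M\|u(s)-T_bu(s)\|_1.
\]
The right side is finite, because $u(s)\in L^2(X)$.

Now fix $x$ such that $u(x,\cdot)$ is continuous on $I$. The functions $w^n(x,\cdot)$ are $M$-Lipschitz and have the same initial value. Every uniform limit point $w$ satisfies (i). Indeed, near a time at which $u>w$, all steps of the scheme equal $h$ once $n$ is large along the subsequence, and similarly if $u<w$. Moreover, (i) has at most one solution. If $w$ and $\tilde w$ are two solutions, then at any time with $w>\tilde w$ we have $u<w$ or $u>\tilde w$. In either case $\partial_tw\le\partial_t\tilde w$, so $(w-\tilde w)_+$ is nonincreasing.

Thus the whole sequence $w^n(x,\cdot)$ converges uniformly, for almost every $x$, to a function $w(x,\cdot)$ satisfying (i). Testing against indicators of rectangles of finite measure, and using the bound above, we see that $\partial_tw^n\to\partial_tw$ weakly in $L^2(X\times I)$. The step function equal to $a(s_k)$ on $(s_{k-1},s_k]$ converges strongly to $a=-\partial_tu$, since $a$ is bounded and right continuous on $I$. Hence \eqref{disc.eq} yields (ii) in the limit.
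\end{proof}

\begin{proposition}\label{sq.prop}
For every $c>0$,
\[
\int_0^\infty\int_{\{|u(t)|\le c\}}\min\big\{|t\partial_tu|^2,c^2\big\}\,d\mu\,\frac{dt}t\lesssim D(c).
\]
\end{proposition}

\begin{proof}
Fix $s>0$ and $b\in[c,2c]$. Let $w$ be given by Lemma \ref{pursuit.lem} with $M:=c/s$, and set
\[
g:=u-w,\qquad\beta(t):=b+M(t-s),\qquad m:=(|u|-\beta)_+.
\]
We first work at a fixed $x$. Since $\partial_tg=0$ almost everywhere on $\{g=0\}$, property (i) of the lemma gives, almost everywhere in $I$,
\[
|\partial_tw|\ge\min\{|\partial_tu|,M\},\qquad\partial_tu\,\partial_tw=|\partial_tw|^2+M\partial_t|g|.
\]
Since $|w|\le\beta$, we have $|g|\ge m$, with equality at $t=s$. Consequently,
\[
\int_I\partial_tu\,\partial_tw\,dt\ge\int_I\big(|\partial_tw|^2+M\partial_tm\big)\,dt.
\]
Where $|u|>\beta$, we have $|\partial_tw|=M$ and $\partial_tm=\sgn(u)\partial_tu-M$, so the two terms of size $M^2$ cancel. Elsewhere $\partial_tm=0$ almost everywhere. As $\beta\ge c$, we conclude that
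\[
\int_I\partial_tu\,\partial_tw\,dt\ge\int_{I\cap\{|u|\le c\}}\min\{|\partial_tu|^2,M^2\}\,dt+M\int_{I\cap\{|u|>\beta\}}\sgn(u)\,\partial_tu\,dt.
\]
We may integrate this over $X$, because $\{|u|>c\}$ has finite measure in $X\times I$. By property (ii) of the lemma,
\[
\int_I\int_{\{|u|\le c\}}\min\{|\partial_tu|^2,M^2\}\,d\mu\,dt\le\delta_{2c}(s)+M\int_I\big\langle a(t),\sgn(u)\one_{\{|u|>\beta(t)\}}\big\rangle\,dt.
\]

Next we average over $b$. With $y:=M(t-s)\in[0,c]$, we have
\[
\frac1c\int_c^{2c}\sgn(u)\one_{\{|u|>b+y\}}\,db=\frac1c\big(T_{2c+y}u-T_{c+y}u\big).
\]
By Lemma \ref{basic.lem} (ii), the pairing of this function with $a(t)$ is at most $\delta_{3c}(t)/c$. Since $M\ge c/t$ on $I$, we arrive at
\[
\int_s^{2s}\int_{\{|u|\le c\}}\min\{|\partial_tu|^2,c^2/t^2\}\,d\mu\,dt\le\delta_{3c}(s)+\frac1s\int_s^{2s}\delta_{3c}(t)\,dt.
\]
Finally, we integrate in $s\in(0,\infty)$. The left side becomes one half of the quantity in the statement. The right side becomes $(1+\log2)\int_0^\infty\delta_{3c}(t)\,dt$, which is at most $6D(c)$ by Lemma \ref{basic.lem} (iii).
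\end{proof}

To count jumps, we need an integrand that grows linearly in $|\partial_tu|$. This costs a logarithm.

\begin{corollary}\label{sq.cor}
For every $c>0$,
\[
\int_0^\infty\int_{\{|u(t)|\le c\}}\min\big\{t|\partial_tu|^2,c|\partial_tu|\big\}\,d\mu\,dt\lesssim c^2\int_X\Theta_2(|f|/c).
\]
\end{corollary}

\begin{proof}
For $y\ge0$ we have $\min\{y^2,cy\}\le2\sum_{i\ge0}2^{-i}\min\{y^2,4^ic^2\}$. Take $y=t|\partial_tu|$, and apply Proposition \ref{sq.prop} at each height $2^ic$. This bounds the left side by a multiple of $\sum_{i\ge0}2^{-i}D(2^ic)$. It remains to note that $\sum_{i\ge0}2^{-i}\min\{f^2,2^ic|f|\}$ equals $2f^2$ where $|f|\le c$, and is at most $c|f|\big(3+\log_2(|f|/c)\big)$ elsewhere.
\end{proof}

\section{Jump Estimates Along Lacunary Times}\label{long.sec}

In this section and the next, $\E$ is $K$-reversible. Along a lacunary sequence of times, a crude bound for the energy of the play process suffices, because the lengths of the time intervals form a geometric series.

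\begin{proposition}\label{long.prop}
For every $c>0$ there is $\theta\in[1,2]$ such that, with $t_j:=\theta2^j$ and $v_j:=T_cu(t_j)$,
\[
\lambda^2\int_XN_\lambda\big((v_j)_{j\in\Z}\big)\lesssim KD(c),\qquad\lambda>0.
\]
\end{proposition}

\begin{proof}
By Lemma \ref{basic.lem} (iii),
\[
\int_1^2\sum_{j\in\Z}\theta2^j\,\delta_c(\theta2^j)\,\frac{d\theta}\theta=\int_0^\infty\delta_c(t)\,dt\le D(c).
\]
We may therefore fix $\theta$ with $\sum_jt_j\delta_c(t_j)\le2D(c)$. By monotone convergence, it suffices to count the jumps in a finite range $j_0\le j\le j_1$. All sums below run over this range.

Let $\eta:=\lambda/4$ and $q:=\mathrm{id}-T_\eta$. We define the play process backward in time by
\[
z_{j_1+1}:=0,\qquad z_j:=z_{j+1}+q(v_j-z_{j+1}).
\]
Then $|z_j-v_j|\le\eta$. Also, $z_j$ lies between $z_{j+1}$ and $v_j$, so $|z_j|\le c$. A jump of $(v_j)$ larger than $\lambda$ forces a jump of $(z_j)$ larger than $\lambda/2$, and hence
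\begin{equation}\label{count.eq}
\frac\lambda2\,N_\lambda\big((v_j)_{j_0\le j\le j_1}\big)\le\sum_j|z_j-z_{j+1}|.
\end{equation}

By \eqref{BP.eq} and Lemma \ref{basic.lem} (ii), we have $\E(z_j)\le\E(z_{j+1})+\delta_c(t_j)$. It follows that
\[
\sum_j(t_j-t_{j-1})\,\E(z_j)\le\sum_i\delta_c(t_i)\sum_{j\le i}(t_j-t_{j-1})\le\sum_it_i\delta_c(t_i)\le2D(c).
\]
Write $H:=H_{2c}$ and $u_j:=u(t_j)$. We apply Lemma \ref{basic.lem} (iv) on $[t_{j-1},t_j]$ with $v=-z_j$. Using \eqref{rev.eq} and the last estimate, we find that
\[
\sum_j\int_X\big[H(u_j+z_j)-H(u_{j-1}+z_j)\big]\le2KD(c).
\]
We sum by parts, and discard the nonnegative term $H(u_{j_1})$, to obtain
\begin{equation}\label{parts.eq}
\sum_j\int_X\big[H(u_j+z_j)-H(u_j+z_{j+1})\big]\le2KD(c)+\int_XH(u_{j_0-1}+z_{j_0}).
\end{equation}

We claim that, pointwise,
\begin{equation}\label{step.eq}
H(u_j+z_j)-H(u_j+z_{j+1})\ge z_j^2-z_{j+1}^2+\eta|z_j-z_{j+1}|.
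\end{equation}
Since $H$ is even, it is enough to treat the case $z_j>z_{j+1}$. In that case $z_j=v_j-\eta$. Let $y\in[z_{j+1},z_j]$, so that $-c\le y\le v_j-\eta\le c-\eta$. In particular $v_j>-c$, whence $u_j\ge v_j\ge y+\eta$. Since $|2y+\eta|\le2c$, we get
\[
H'(u_j+y)=T_{2c}(u_j+y)\ge2y+\eta.
\]
Integrating in $y$ proves \eqref{step.eq}.

For the last term in \eqref{parts.eq}, we use $0\le H''\le1$ to write
\[
H(y+z)\le H(y)+T_{2c}(y)z+\tfrac12z^2\le2H(y)+z^2.
\]
We also have $\int_XH(u_{j_0-1})\le2D(c)$, by Lemma \ref{basic.lem} (iii). Now insert \eqref{step.eq} into \eqref{parts.eq}. The squares telescope to $\int_Xz_{j_0}^2$, which cancels the same term on the right. We are left with
\[
\eta\int_X\sum_j|z_j-z_{j+1}|\le(2K+4)D(c).
\]
Together with \eqref{count.eq}, this proves the proposition.
\end{proof}

\section{Distributional and $L^p$ Estimates}\label{lp.sec}

We first combine the two previous sections into a bound for all the jumps of the truncated solution. We then use \eqref{linf.eq} to discard the small values of the datum. These two steps take the place of interpolation.

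\begin{proposition}\label{key.prop}
If $0<\lambda\le c$, then
\[
\lambda^2\int_XN_\lambda(T_cu)\lesssim Kc^2\int_X\Theta_2(|f|/c).
\]
\end{proposition}

\begin{proof}
Let $(t_j)$ be as in Proposition \ref{long.prop}. Fix $x$, and set $g:=T_cu(x,\cdot)$ and $\eta:=\lambda/3$. Consider a compact interval in $(0,\infty)$ between whose endpoints $g$ changes by more than $\lambda$. If it contains points $t_j$, cut it at the first and the last of them. In all cases it contains a subinterval $J$, between whose endpoints $g$ changes by more than $\eta$, of one of two kinds: either both endpoints of $J$ belong to $(t_j)$, or $J\subset[t_j,t_{j+1}]$ for some $j$.

For $J$ of the second kind, the set where $t|g'|\le\eta$ contributes at most $\eta\log2$ to $\int_J|g'|\,dt$. On the rest of $J$ we have $\min\{t|g'|^2,c|g'|\}\ge\eta|g'|$. Thus
\[
\int_J\min\{t|g'|^2,c|g'|\}\,dt\ge(1-\log2)\,\eta^2.
\]
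Applying this to a family of nonoverlapping intervals, we obtain
\[
\lambda^2N_\lambda(g)\lesssim\eta^2N_\eta\big((g(t_j))_{j\in\Z}\big)+\int_0^\infty\min\{t|g'|^2,c|g'|\}\,dt.
\]
Now $g'=\one_{\{|u|<c\}}\partial_tu$ almost everywhere, and $D(c)\le c^2\int_X\Theta_2(|f|/c)$. The result follows upon integrating in $x$, by Proposition \ref{long.prop} and Corollary \ref{sq.cor}.
\end{proof}

\begin{corollary}\label{key.cor}
If $0<\lambda\le c$, then
\begin{align}
\lambda^2\int_{\{u^*\le c\}}N_\lambda(u)&\lesssim Kc^2\int_{\{|f|>\lambda/4\}}\Theta_2(|f|/c),\label{a.eq}\\
\mu\{u^*>c\}&\lesssim K\int_{\{|f|>c/4\}}\Theta_2(|f|/c),\label{b.eq}\\
\lambda^2\int_XN_\lambda(u)&\lesssim K\int_{\{|f|>\lambda/4\}}f^2.\label{c.eq}
\end{align}
\end{corollary}

\begin{proof}
Let $\tilde u$ be the flow from $\tilde f:=f-T_{\lambda/4}f$. We have $|\tilde f|\le|f|\one_{\{|f|>\lambda/4\}}$. By \eqref{linf.eq} and continuity in time, $\sup_t|u(x,t)-\tilde u(x,t)|\le\lambda/4$ for almost every $x$. On $\{u^*\le c\}$, therefore, $|\tilde u|\le2c$ and $N_\lambda(u)\le N_{\lambda/2}(T_{2c}\tilde u)$. Proposition \ref{key.prop}, applied to $\tilde u$, gives \eqref{a.eq}.

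For \eqref{b.eq}, take $\lambda=c$ in this construction. At almost every point where $u^*>c$ and $|f|\le c/4$, we have $\tilde f=0$ and $\tilde u^*>3c/4$, so that $N_{c/2}(T_c\tilde u)\ge1$. Proposition \ref{key.prop} bounds the measure of this set as required. The measure of $\{|f|>c/4\}$ is also at most a multiple of the right side of \eqref{b.eq}.

Finally, $c^2\Theta_2(|f|/c)\le f^2$. Hence $u^*<\infty$ almost everywhere by \eqref{b.eq}, and \eqref{c.eq} follows by letting $c\to\infty$ in \eqref{a.eq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dist.thm}]
If $\lambda\le c$, then (i) follows from \eqref{b.eq}, together with \eqref{a.eq} and Chebyshev's inequality on $\{u^*\le c\}$. If $\lambda>c$, then $\{N_\lambda(u)\ge1\}\subset\{u^*>c/2\}$. In this case (i) follows from \eqref{b.eq}, since $\Theta_2(2s)\le4\Theta_2(s)$.

We turn to (ii). On $\{u^*\le c\}$, every increment of $u$ is at most $2c$ in absolute value. Sorting the increments by size gives
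\[
V_r(u)^r\le\sum_{j\ge0}(2^{1-j}c)^rN_{2^{-j}c}(u).
\]
By Chebyshev's inequality, \eqref{a.eq} and \eqref{b.eq},
\[
\mu\{V_r(u)>c\}\lesssim_rK\sum_{j\ge0}2^{-j(r-2)}\int_{\{|f|>2^{-j-2}c\}}\Theta_2(|f|/c).
\]
For $s>0$, the sum of $2^{-j(r-2)}$ over those $j\ge0$ with $2^{-j-2}<s$ is at most $C_r\min\{1,s\}^{r-2}$. Since $\min\{1,s\}^{r-2}\Theta_2(s)=\Theta_r(s)$, this proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main.thm}, sufficiency]
For $1<p<r$ with $r\ge2$, and for $y\ge0$, we have
\[
\int_0^\infty c^{p-1}\Theta_r(y/c)\,dc=\Big(\frac1{r-p}+\frac1{p-1}+\frac1{(p-1)^2}\Big)y^p.
\]
Thus Theorem \ref{dist.thm} gives \eqref{V.eq} when $r>2$ and $1<p<r$. It also gives \eqref{J.eq} when $r=2$ and $1<p<2$. The case $p=r=2$ of \eqref{J.eq} is contained in \eqref{c.eq}. If $p=r>2$, then \eqref{c.eq} yields
\[
\int_XV_r(u)^r\le\sum_{j\in\Z}2^{(j+1)r}\int_XN_{2^j}(u)\lesssim_rK\int_Xf^2\sum_{j:\,2^j<4|f|}2^{j(r-2)}\lesssim_rK\|f\|_r^r.
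\]
This completes the proof of \eqref{V.eq}. For $r>2$, \eqref{J.eq} follows from \eqref{V.eq}, because $\lambda N_\lambda(u)^{1/r}\le V_r(u)$.
\end{proof}

\section{Sharpness}\label{sharp.sec}

Our nonlinear examples are flows that carry out a prescribed sequence of projections on widely separated time scales. Let $X$ be a finite set with counting measure. We call $\psi:\R^X\to[0,\infty)$ \emph{elementary} if
\[
\psi(v)=\tfrac12\dist\big(v(x)-v(y),I\big)^2\qquad\text{or}\qquad\psi(v)=\tfrac12\dist\big(v(x),I\big)^2,
\]
where $x\ne y$, and $I$ is a closed interval containing $0$. We allow $I$ to be unbounded or a single point. Such a $\psi$ is a convex function of one linear functional $\ell(v)$. If $q$ is admissible, then $\ell(q(w-v))=\vartheta\,\ell(w-v)$ for some $\vartheta\in[0,1]$, so $\psi$ satisfies \eqref{BP.eq} by convexity. Hence positive combinations of elementary functions are nonlinear Dirichlet forms. They are even if all the intervals are symmetric.

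\begin{lemma}[Separation of time scales]\label{scales.lem}
Let $\psi_1,\dots,\psi_m$ be elementary, let $z_0\in\R^X$, and let $z_i$ be the orthogonal projection of $z_{i-1}$ onto $\{\psi_i=0\}$. Suppose that $\psi_k(z_i)=0$ whenever $k\le i$. Then for every $\varepsilon>0$ there are $\kappa_1,\dots,\kappa_m>0$ and $0<t_1<\dots<t_m$ such that the flow of $\sum_i\kappa_i\psi_i$ satisfies $\|S_{t_i}z_0-z_i\|_2<\varepsilon$ for all $i$.
\end{lemma}

\begin{proof}
We argue by induction on $m$, starting from $m=0$ with $t_0=0$. Suppose that the first $m-1$ coefficients and times have been chosen. The gradients of the $\psi_i$ are Lipschitz. By continuous dependence, the $m-1$ strict inequalities persist when we add $\kappa_m\psi_m$ with $\kappa_m$ small. Fix such a $\kappa_m$.

The function $\psi_m$ is a multiple of the squared distance to its zero set. Its flow from $z_{m-1}$ therefore runs along the segment $[z_{m-1},z_m]$ and converges to $z_m$. For $k<m$, the convex function $\psi_k\ge0$ vanishes at both ends of this segment, so its gradient vanishes on the segment. Hence the flow of the full sum also satisfies $S_sz_{m-1}\to z_m$ as $s\to\infty$. By contractivity,
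\[
\|S_{t_{m-1}+s}z_0-S_sz_{m-1}\|_2\le\|S_{t_{m-1}}z_0-z_{m-1}\|_2<\varepsilon.
\]
We may thus take $t_m:=t_{m-1}+s$ with $s$ large.
\end{proof}

In the first example, one point is pulled alternately up and down by its neighbors. Each neighbor then settles at a value from which it no longer acts on that point.

\begin{proof}[Proof of Theorem \ref{ex.thm} (i)]
Let $X_n:=\{0,1,\dots,n\}$ and $\sigma_k:=(-1)^{k-1}$. Set $z_0(0):=-1$ and, for $1\le k\le n$,
\[
z_0(k):=4\sigma_k,\qquad\psi_{2k-1}(v):=\tfrac12\dist\big(v(k)-v(0),[-1,1]\big)^2,\qquad\psi_{2k}(v):=\tfrac12v(k)^2.
\]
By induction on $k$, the projections numbered $2k-1$ and $2k$ act on the pair $(v(0),v(k))$ as
\[
\sigma_k(-1,4)\longmapsto\sigma_k(1,2)\longmapsto\sigma_k(1,0),
\]
and they leave the other values unchanged. From then on $v(k)=0$ and $|v(0)|=1$, so the hypothesis of Lemma \ref{scales.lem} holds. With $\varepsilon=1/4$, we obtain an even form $\E_n$ whose flow from $z_0$ has $N_1(u)\ge n$ at the point $0$. Note that $\|z_0\|_\infty=4$.

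Now let $X$ be the disjoint union of the sets $X_{2^i}$, $i\ge1$. Give each point of $X_{2^i}$ the mass $m_i:=i^{-2}2^{-i}$, so that $\mu(X)<\infty$. The functional $\E:=\sum_im_i\E_{2^i}$ is convex, lower semicontinuous, even and densely defined, and it satisfies \eqref{BP.eq}. Its flow on $X_{2^i}$ is that of $\E_{2^i}$, because the measure and the energy carry the same factor. Let $f$ equal $z_0$ on each piece. Then $|f|\le4$, while for $s>1$,
\[
\int_XN_1(u)^s\ge\sum_{i\ge1}i^{-2}2^{i(s-1)}=\infty.\qedhere
\]
\end{proof}

The second example uses the classical principle of countercurrent exchange to carry a bump from one set to another with little loss.

\begin{proof}[Proof of Theorem \ref{ex.thm} (ii)]
Let $\gamma:=1/(2m)$. We describe one round of projections. Suppose that $v=h>0$ on $A=\{a_1,\dots,a_n\}$, and that $v=0$ on a new set $B=\{b_1,\dots,b_n\}$. We use the functions $\frac12(v(a_i)-v(b_j))_+^2$, in the lexicographic order of $(i,j)$.

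Let $x_{ij}$ be the probability that, in tossing a fair coin, $j$ heads appear before $i$ tails. For $i,j\ge1$,
\[
x_{i0}=1,\qquad x_{0j}=0,\qquad x_{ij}=\tfrac12(x_{i,j-1}+x_{i-1,j}),\qquad x_{i,j-1}\ge x_{i-1,j}.
\]
By induction, step $(i,j)$ replaces the values $v(a_i)=hx_{i,j-1}$ and $v(b_j)=hx_{i-1,j}$ by their mean $hx_{ij}$. The values on $A$ only decrease, and those on $B$ only increase, so all earlier constraints of the round remain satisfied. At the end, $v(b_j)=hx_{nj}$. By the law of large numbers, if $n$ is large in terms of $\gamma$, then $v\ge(1-\gamma)h$ on
\[
A':=\{b_j:j\le(1-\gamma)n\}.
\]
We finish the round by using $\frac12v(a)_+^2$ for each $a\in A$, and then $\frac12(v(b)-(1-\gamma)h)_+^2$ for each $b\in A'$. This leaves $v=0$ on $A$ and $v=(1-\gamma)h$ on $A'$. The next round starts from $A'$.

In later rounds, the values on $A$ stay equal to $0$, and those on $B$ stay nonnegative and do not increase. Hence the hypothesis of Lemma \ref{scales.lem} holds throughout. Start from $f=\one_A$ and perform $m$ rounds. Since $(1-\gamma)^m\ge1/2$, for $n$ large we obtain $m$ disjoint sets $A'$, each with at least $n/4$ points. On each of them $f=0$, and some $z_i$ is at least $1/2$. Lemma \ref{scales.lem}, with $\varepsilon=1/4$, gives a flow with $N_{1/4}(u)\ge1$ on all of these sets.
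\end{proof}

\begin{proof}[Proof of Theorem \ref{main.thm}, necessity]
Suppose first that $r<p$. In Theorem \ref{ex.thm} (i), we have $f\in L^2(X)\cap L^p(X)$ and $N_1(u)^{1/r}\notin L^p(X)$. Thus both \eqref{V.eq} and \eqref{J.eq} fail.

The remaining restrictions are already present in the linear theory, and we recall why. Let $X=\{-1,1\}^n$ carry the uniform probability measure. Let $x^{(k)}$ denote $x$ with its $k$th sign changed, and for $R>1$ set
\[
\E(v):=\frac18\sum_{k=1}^nR^{-k}\int_X|v(x)-v(x^{(k)})|^2\,d\mu(x),\qquad f(x):=n^{-1/2}\sum_{k=1}^nx_k.
\]
Then $\|f\|_p\lesssim_p1$ by Khintchine's inequality, and $u(x,t)=n^{-1/2}\sum_ke^{-tR^{-k}}x_k$. For $0\le j\le n$, we have $u(x,R^{j+1/2})\to n^{-1/2}\sum_{k>j}x_k$ as $R\to\infty$.

With $\lambda=n^{-1/2}/2$ and $R$ large, it follows that $\lambda N_\lambda(u)^{1/r}\ge\frac12n^{1/r-1/2}$ everywhere. So \eqref{J.eq} fails for $r<2$. Moreover, the $2$-variation of the normalized random walk tends to infinity in probability as $n\to\infty$. This follows from Donsker's theorem, since Brownian paths have infinite $2$-variation almost surely and $V_2$ is lower semicontinuous under uniform convergence; see \cite{Q} for the rate. As $V_r\ge V_2$ for $r\le2$, \eqref{V.eq} fails in that range.
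\end{proof}

\end{document}
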